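\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rot}{\mathcal{R}}

\begin{document}
\allowdisplaybreaks

\title[Schr\"odinger systems with coupling $b>-1$]{Infinitely many solutions and failure of a priori bounds for Schr\"odinger systems with coupling $b>-1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study nonnegative solutions of the subcritical system
\begin{align*}
-\Delta u+u&=u^{2q-1}+bu^{q-1}v^q,\\
-\Delta v+v&=v^{2q-1}+bv^{q-1}u^q.
\end{align*}
Earlier results single out $b=-1$ as the border between infinite multiplicity and a priori bounds. We show that it is not the border. On $\R^n$ there are infinitely many finite energy solutions for each fixed $b>-1$ close to $-1$, for all subcritical $q$ if $n\ge4$ and for $2\le q<3$ if $n\in\{2,3\}$. The cubic system in the plane has infinitely many positive solutions for all $b<b_*$, where $b_*\approx-0.10$ is explicit. Finally, if $n\ge 5$, $\frac{n-2}{n-3}<q<\frac n{n-2}$ and $b>-1$ is close to $-1$, the Dirichlet problem in a ball has an unbounded sequence of solutions. The lower bound on $q$ cannot be decreased.
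\end{abstract}

\maketitle

\section{Introduction}

Wei and Yao \cite{WYao} and Mandel \cite{Ma} asked for which parameters the system
\begin{equation}\label{NLS}
\begin{aligned}
-\Delta u+u&=u^{2q-1}+bu^{q-1}v^q\quad\text{in }\Omega,\\
-\Delta v+v&=v^{2q-1}+bv^{q-1}u^q\quad\text{in }\Omega
\end{aligned}
\end{equation}
with $\Omega=\R^n$ has only one positive finite energy solution up to translations. The exponent is subcritical, that is,
\begin{equation}\label{sub}
q>1,\qquad (n-2)q<n.
\end{equation}
Let $Q$ be the positive radial $H^1$ solution of $-\Delta Q+Q=Q^{2q-1}$. For $b>-1$ the pair $(1+b)^{-1/(2q-2)}(Q,Q)$ solves \eqref{NLS}. The papers \cite{WYao,Ma} prove its uniqueness in several ranges of positive $b$, and Chen, Liu, Wei and Yang \cite{CLWY} recently settled the case $q=2$, $n\in\{2,3\}$, $0<b<1$.

Negative $b$ is harder, as pointed out in \cite[Remark 2(iii)]{Ma}. Here the value $b=-1$, at which $u^{2q}+v^{2q}+2bu^qv^q$ stops being positive, plays a special role. Let $q=2$ and $n\in\{2,3\}$. For $b\le-1$ Wei and Weth \cite{WW} found infinitely many positive solutions on $\R^n$. On bounded domains Dancer, Wei and Weth \cite{DWW} proved that positive solutions of the Dirichlet problem are a priori bounded if $b>-1$ and form an unbounded set if $b\le-1$. The bifurcation theorem of Bartsch, Dancer and Wang \cite{BDW} yields more and more radial solutions as $b\downarrow-1$, but it guarantees only finitely many for each fixed $b>-1$. Our aim is to show that infinite multiplicity persists above $b=-1$, and that in high dimensions even the a priori bounds are lost there.

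\medskip

Let $(r,\theta)$ be polar coordinates in the $(x_1,x_2)$-plane. For an integer $k\ge2$ let $\Rot$ be the rotation $\theta\mapsto\theta+\pi/k$. We call $(u,v)$ \emph{$k$-symmetric} if $v=u\circ\Rot$ and $u=v\circ\Rot$.

\begin{thm}\label{T1}
Let $n\ge4$ and $1<q<\frac n{n-2}$, or let $n\in\{2,3\}$ and $2\le q<3$. Then there are $\eps_0,c,C>0$, depending only on $n,q$, with the following property. For every $b\in[-1,-1+\eps_0]$ and every $k\ge2$ the system \eqref{NLS} on $\R^n$ has a nonnegative $k$-symmetric classical solution $(u_k,v_k)$ with
$$
u_k+v_k\le C,\qquad \|u_k-v_k\|_{L^2}^2\ge ck,\qquad \|(u_k,v_k)\|_{H^1}^2\le Ck .
$$
If $q\ge2$, then $u_k,v_k>0$. In particular, for each such $b$ there are infinitely many pairwise noncongruent finite energy solutions.
\end{thm}

The point is that $\eps_0$ does not depend on $k$. For $b>-1$ these solutions cannot be found by minimizing the energy among $k$-symmetric solutions, because the synchronized solution is $k$-symmetric for every $k$ and has smaller energy once $k$ is large.

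For the cubic system in the plane we obtain an explicit range. In this case the limit $A=\lim_{|x|\to\infty}|x|^{1/2}e^{|x|}Q(x)$ exists and is positive \cite{GNN}, and we set
$$
b_*:=-\frac{4}{\pi A^2}.
$$
The numerical value $A\approx3.52$ (see \cite{FP}) gives $b_*\approx-0.10$. In the Appendix we prove $b_*\ge-4/\pi^2$ without numerics.

\begin{thm}\label{T2}
Let $n=2$, $q=2$ and $b<b_*$. For all large $k$ the system \eqref{NLS} on $\R^2$ has a positive $k$-symmetric solution $(u_k,v_k)$ such that
$$
\Big\|u_k-\sum_{j=0}^{k-1}Q\big(\cdot-R_ke^{2\pi ij/k}\big)\Big\|_{H^1}\to0,\qquad
\frac{R_k}{k^3}\to\frac4{\pi^3}\log\frac b{b_*}\qquad(k\to\infty).
$$
\end{thm}

Our last theorem concerns the Dirichlet problem
\begin{equation}\label{Dir}
\begin{gathered}
-\Delta u+u=F_u(u,v),\quad-\Delta v+v=F_v(u,v)\quad\text{in }\Omega,\\
u=v=0\quad\text{on }\partial\Omega,
\end{gathered}
\end{equation}
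where $F=H+\eps G$. We write $p=2q-1$, $w=u+v$, $z=u-v$ throughout the paper and assume:
\begin{itemize}
\item[$(A1)$] $H,G\in C^1([0,\infty)^2)$ are nonnegative, symmetric in $u,v$ and homogeneous of degree $2q$. Their gradients are locally H\"older continuous, and $H_u(0,v)=G_u(0,v)=0$.
\item[$(A2)$] There are $c,C>0$ such that
\begin{gather*}
cw^{p-1}z^2\le H\le Cw^{p-1}z^2,\\
|H_u+H_v|\le Cw^{p-2}z^2,\qquad |H_u-H_v|\le Cw^{p-1}|z|.
\end{gather*}
\end{itemize}

\begin{thm}\label{T3}
Let $n\ge5$, $\frac{n-2}{n-3}<q<\frac n{n-2}$ and assume $(A1),(A2)$. Then there is $\eps_0>0$ with the following property. Let $0\le\eps\le\eps_0$ and let $\Omega$ be a smooth bounded domain that is invariant under all rotations of the $(x_1,x_2)$-plane. Then \eqref{Dir} has for all large $k$ a nonnegative $k$-symmetric classical solution $U_k$, and there are $c,C>0$ with
$$
ck^{\frac1{q-1}}\le\|U_k\|_{L^\infty}\le Ck^{\frac1{q-1}},\qquad \|U_k\|_{L^{p}}\to0\quad(k\to\infty).
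$$
\end{thm}

\begin{cor}\label{C1}
Let $n\ge5$ and $\frac{n-2}{n-3}<q<\frac n{n-2}$. There is $\eps_0>0$ such that for every $b\in(-1,-1+\eps_0]$ the Dirichlet problem for \eqref{NLS} in a ball has a sequence of nonnegative solutions with $\|u_k\|_\infty=\|v_k\|_\infty\to\infty$.
\end{cor}

\begin{rem}\label{R1}~
\begin{itemize}
\item[(i)] The range of $q$ in Corollary \ref{C1} is optimal up to the value $q=\frac{n-2}{n-3}$, which we do not treat. Indeed, let $b>-1$ and assume \eqref{sub} and $(n-3)q<n-2$. Then the system without the linear terms has no nontrivial bounded nonnegative solution, neither on $\R^n$ (Quittner and Souplet \cite{QS}) nor on a half-space with zero boundary values (Dancer and Weth \cite{DW}). The blow-up method of \cite{GS} then gives a priori bounds.
\item[(ii)] For $q<2$ the strong maximum principle does not apply to the single equations in \eqref{NLS}, and we do not claim that the solutions are strictly positive. They are strictly positive in Theorem \ref{T3} for
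$$
H=(u^2-v^2)^2(u^2+v^2)^{q-2},\qquad G=(u^2+v^2)^q .
$$
\item[(iii)] We do not determine the exact set of $b$ for which infinitely many solutions exist. Theorem \ref{T1} leaves open $q<2$ for $n\in\{2,3\}$ and $q\ge3$ for $n=2$.
\end{itemize}
\end{rem}

We close by comparing our results with the nearest earlier ones. Bian and Yang \cite{BY} recently showed that the Liouville theorem of \cite{QS} fails for the exponents of Corollary \ref{C1} when $b$ is close to $-1$. Thus the usual proof of a priori bounds breaks down. An entire solution does not by itself produce solutions of a boundary value problem, however, and Corollary \ref{C1} shows that the bounds themselves are false.

For $n\le3$ the polygonal test functions in the proof of Theorem \ref{T1} are those of \cite{WW}. For $n\ge4$ we gain compactness from a circle action that is compatible with the exchange of the components, in the spirit of \cite{BW,Cl}. The new ingredient is an $L^\infty$ bound that is uniform in $k$. The ansatz in Theorem \ref{T2} goes back to Wei and Yan \cite{WYan}. For planar systems with nonconstant potentials Li, Wei and Wu \cite{LWW} already found a special value of the coupling at which the behaviour of such rings changes. In Theorem \ref{T2} there is no potential, and the ring is held in place by its own curvature.

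\section{Proof of Theorem \ref{T1}}

We begin with some facts that are used in all proofs. Put
$$
W=\{|\theta|<\tfrac\pi{2k}\},\qquad\omega=\frac kr,\qquad E=w^{p-1}z^2 .
$$
A function $f$ is called \emph{invariant} if $f\circ\Rot=f$, and then $\int_Wf=\frac1{2k}\int_{\R^n}f$. For a $k$-symmetric pair, $w$ and $E$ are invariant and $z\circ\Rot=-z$. A function $z\in H^1(\R^n)$ with $z\circ\Rot=-z$ contains only angular frequencies of modulus at least $k$. Hence
\begin{equation}\label{Wirt}
\int_W\omega^2z^2\le\int_W|\nabla z|^2 .
\end{equation}
The $\Rot$-orbit of a point $y$ divides a circle into arcs of length $\pi/\omega(y)$. Therefore the cylinder $Z_\rho(x)=\{\xi:|(\xi_1,\xi_2)-(x_1,x_2)|<\rho\}$ contains at most $1+2\rho\,\omega(y)$ points of this orbit. For invariant $f\ge0$ we get
\begin{equation}\label{count}
\int_{B_\rho(x)}f\le\int_{Z_\rho(x)}f\le\int_W(1+2\rho\,\omega)f .
\end{equation}

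\begin{lem}\label{L1}
Assume \eqref{sub} and $q<3$. Let $\Gamma$ be the fundamental solution of $-\Delta+\frac12$ or, if $n\ge4$, alternatively that of $-\Delta$. For all $K,\delta>0$ there is $C$, independent of $k$, such that every bounded nonnegative $k$-symmetric pair in $H^1(\R^n)^2$ with $\int_W(|\nabla z|^2+E)\le K$ satisfies
$$
\Gamma*E\le\delta\|w\|_\infty^2+C .
$$
\end{lem}

\begin{proof}
Let $T=\max\{\|w\|_\infty,2\}$ and $\rho_0=T^{1-q}$. By the Cauchy--Schwarz inequality and \eqref{Wirt},
$$
\int_W\omega E\le T^{q-1}\Big(\int_WE\Big)^{1/2}\Big(\int_W\omega^2z^2\Big)^{1/2}\le\frac K{\rho_0}.
$$
Together with \eqref{count} and $E\le T^{2q}$ this gives
$$
\int_{B_\rho(x)}E\le C\min\{\rho^nT^{2q},1+\rho/\rho_0\}.
$$
We have $|\Gamma'(\rho)|\le C\rho^{1-n}$, and $\Gamma'$ decays exponentially if $n\le3$. So for $0<\sigma<1$
$$
\Gamma*E(x)=\int_0^\infty|\Gamma'(\rho)|\int_{B_\rho(x)}E\;d\rho\le C\sigma^2T^2+\frac{C_\sigma}{\rho_0}\int_{\sigma\rho_0}^\infty\rho|\Gamma'(\rho)|\,d\rho .
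$$
The last term is at most $C_\sigma T^{(n-2)(q-1)}$ if $n\ge4$ and at most $C_\sigma T^{q-1}\log T$ if $n\le3$. Both exponents are smaller than $2$. Choosing $\sigma$ small and applying Young's inequality finishes the proof.
\end{proof}

For the rest of this section let $H=\frac1{2q}(u^q-v^q)^2$. By homogeneity $|u^q-v^q|$ is comparable to $w^{q-1}|z|$, and $|u^{q-1}-v^{q-1}|\le Cw^{q-2}|z|$. Since
$$
H_u\pm H_v=(u^{q-1}\mp v^{q-1})(u^q-v^q),
$$
the function $H$ satisfies $(A2)$.

\medskip

\emph{Step 1: Truncation.} Let $\eps=1+b\ge0$ and $M\ge1$, and assume $\eps M^{q-1}\le\frac12$. Constants $c,C$ will not depend on $k,M,\eps$. For $u,v\ge0$ we set
$$
F(u,v)=H(u,v)+\eps g(uv),\qquad g(s)=\int_0^s\min\{t,M\}^{q-1}\,dt .
$$
We extend $F$ to a $C^1$ function on $\R^2$ by $F(u,v)=F(u_+,v_+)$, and likewise $H$. Every $H^1$ solution of
\begin{equation}\label{trunc}
-\Delta U+U=\nabla F(U)\quad\text{in }\R^n
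\end{equation}
is nonnegative, as one sees by testing with the negative parts. By subcritical regularity theory it is classical and tends to zero at infinity. It solves \eqref{NLS} if $uv\le M$. From the convexity of $g$ we get that $t\mapsto t^{-1}\nabla F(tU)\cdot U$ is nondecreasing and
\begin{equation}\label{Fprop}
\begin{gathered}
H\le F\le\tfrac1{2q}(u_+^{2q}+v_+^{2q}),\qquad\nabla F\cdot U\le2qH+\tfrac12|U|^2,\\
\Theta:=\tfrac12\nabla F\cdot U-F\ge(q-1)H .
\end{gathered}
\end{equation}

If $n\le3$, let $X$ be the space of $k$-symmetric pairs in $H^1(\R^n)^2$. If $n\ge4$, write $x=(\zeta_1,\zeta_2,x')\in\mathbb C\times\mathbb C\times\R^{n-4}$ and require in addition invariance under the maps
\begin{equation}\label{helix}
(\zeta_1,\zeta_2,x')\mapsto(e^{it}\zeta_1,e^{ikt}\zeta_2,x')\qquad(t\in\R).
\end{equation}
On $X$ we consider
$$
J(U)=\tfrac12\|U\|^2-\int_WF(U),\qquad\|U\|^2=\int_W(|\nabla U|^2+|U|^2).
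$$
The energy of \eqref{trunc} on $H^1(\R^n)^2$ is invariant under the isometries that define $X$. Hence its gradient at a point of $X$ lies in $X$, and Palais--Smale sequences of $J$ are Palais--Smale sequences for \eqref{trunc}.

\medskip

\emph{Step 2: A test function.} We construct $V\in X$ with $\int_WH(V)>0$ and $\max_{t\ge0}J(tV)\le C$. For $n\le3$ we even obtain
\begin{equation}\label{strict}
\max_{t\ge0}J(tV)<m_0:=\big(\tfrac12-\tfrac1{2q}\big)\|Q\|_{H^1}^2 .
\end{equation}
Since $F\ge H$ we always have
\begin{equation}\label{ray}
\max_{t\ge0}J(tV)\le\big(\tfrac12-\tfrac1{2q}\big)\Big(\frac{\|V\|^{2q}}{2q\int_WH(V)}\Big)^{1/(q-1)}.
\end{equation}

Let $n\ge4$. Fix $0\le\phi\in C_c^\infty(\R^{n-1})$, $\phi\ne0$, supported in $B_{1/2}$. Let $V$ have the two components $\phi(r-k,\pm\zeta_2e^{-ik\theta}-1,x')$. Then $V\in X$ and the components have disjoint supports. On these supports $r$ is comparable to $k$, so $|\nabla V|\le C$. It follows that $\|V\|\le C$ and $\int_WH(V)\ge c$.

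Let $n\le3$. For $R>0$ and $j\in\mathbb Z/2k\mathbb Z$ let $a_j=Re^{ij\pi/k}$, a point of the $(x_1,x_2)$-plane. Put $Q_j=Q(\cdot-a_j)$ and
\begin{equation}\label{ring}
\begin{gathered}
U_R=(u_R,v_R)=\Big(\sum_{j\text{ even}}Q_j,\sum_{j\text{ odd}}Q_j\Big),\\
d=|a_1-a_0|=2R\sin\tfrac\pi{2k},\qquad\ell=|a_2-a_0|=2d\cos\tfrac\pi{2k}.
\end{gathered}
\end{equation}
Keep $k$ fixed and let $R\to\infty$. Recall that $Q(x)$ is comparable to $(1+|x|)^{(1-n)/2}e^{-|x|}$ by \cite{GNN}. Therefore
$$
\eta:=\sum_{j\ne0\text{ even}}\int Q_0^pQ_j\ge c\,\ell^{(1-n)/2}e^{-\ell},\qquad\eta\to0 .
$$
Since $q\ge2$ we have $\int u_R^qv_R^q\le C_{k,\delta}e^{-(2-\delta)d}$ for every $\delta>0$, and this is $o(\eta)$ because $\ell/d<2$ is fixed. For $s_i\ge0$ one has $(\sum s_i)^{2q}\ge\sum s_i^{2q}+4\sum_{i\ne j}s_i^ps_j$: expand the fourth power and multiply by $(\sum s_i)^{2q-4}$. Thus
$$
\|U_R\|^2=\|Q\|_{H^1}^2+\eta,\qquad2q\int_WH(U_R)\ge\|Q\|_{H^1}^2+4\eta-o(\eta).
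$$
As $q<4$, \eqref{ray} gives \eqref{strict} for $V=U_R$ with $R$ large.

\medskip

\emph{Step 3: A solution of \eqref{trunc}.} The mountain pass lemma provides $U_j\in X$ with $J'(U_j)\to0$ and $J(U_j)\to m$, where $0<m\le\max_tJ(tV)$. By \eqref{Fprop} every $U\in X$ satisfies
\begin{equation}\label{PS}
\begin{aligned}
(q-1)\int_WH(U)&\le\int_W\Theta(U)=J(U)-\tfrac12J'(U)U,\\
\tfrac12\|U\|^2&\le2q\int_WH(U)+J'(U)U .
\end{aligned}
\end{equation}
So $(U_j)$ is bounded and $\int_W\Theta(U_j)\to m$. In particular $U_j$ does not tend to zero in $L^{2q}$. By Lions' lemma \cite[Lemma I.1]{Li} there are points $y_j$ such that, along a subsequence, $U_j(\cdot+y_j)$ converges weakly to some $\tilde U\ne0$. This limit solves \eqref{trunc}.

Let $n\ge4$. Then the first four coordinates of $y_j$ stay bounded. Otherwise the orbits of $y_j$ under \eqref{helix} would contain arbitrarily many points far from each other, which contradicts the $L^2$ bound.

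Let $n\le3$ and suppose $r(y_j)\to\infty$. Then the $2k$ points of the orbit of $y_j$ move apart, and Fatou's lemma gives $m\ge\int_{\R^n}\Theta(\tilde U)$. This integral is the energy of $\tilde U$. By the monotonicity stated before \eqref{Fprop} it is the maximum of the energy on the ray through $\tilde U$. Now we use \eqref{Fprop} and the sharp inequality $\int|f|^{2q}\le\|Q\|_{H^1}^{2-2q}\|f\|_{H^1}^{2q}$ and find
$$
m\ge\max_{t\ge0}\Big(\frac{t^2}2\|\tilde U\|_{H^1}^2-\frac{t^{2q}}{2q}\|Q\|_{H^1}^{2-2q}\|\tilde U\|_{H^1}^{2q}\Big)=m_0 ,
$$
contrary to \eqref{strict}.

In both cases we may therefore take $y_j$ such that translation by $y_j$ preserves $X$. We obtain a solution $U\in X\setminus\{0\}$ of \eqref{trunc}. By Fatou's lemma and \eqref{PS},
\begin{equation}\label{energy}
\|U\|^2\le C\int_WE\le C .
\end{equation}

\medskip

\emph{Step 4: Removing the truncation.} Adding the two equations gives
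$$
-\Delta w+w=H_u+H_v+\eps g'(uv)w\le Cw^{p-2}z^2+\tfrac12w .
$$
Let $S=\max w$. On the set $\{w>S/2\}$ we have $w^{p-2}z^2\le2E/S$. The maximum principle for $-\Delta+\frac12$ therefore gives $w\le S/2+CS^{-1}\Gamma*E$. By \eqref{energy} and Lemma \ref{L1} we get $S^2/2\le S^2/4+C$. So $S\le C_0$ with $C_0\ge1$ independent of $k,M,\eps$. We choose $M=C_0^2$ and $\eps_0=\frac12M^{1-q}$. Then $U$ solves \eqref{NLS}.

The bound $\|U\|_{H^1}^2\le Ck$ is contained in \eqref{energy}. Moreover $E\le C\|z\|_\infty^{\min\{2,p-1\}}w^2$, so \eqref{energy} gives $\|z\|_\infty\ge c$. Since $|\nabla U|\le C$ by elliptic estimates, there is a ball $B$ of radius $c$ on which $z\ge c$. It does not meet $\Rot B$, where $z\le-c$. Hence its $2k$ rotated copies are disjoint, and $\int z^2\ge ck$. Both components are nontrivial because $v=u\circ\Rot$. For $q\ge2$ they are positive by the strong maximum principle. \qed

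\section{Proof of Theorem \ref{T2}}

Let $\tau_*=4\pi^{-2}\log(b/b_*)>0$. We use the rings \eqref{ring} with
$$
\tau:=d/k^2\in[\tau_*/2,2\tau_*].
$$
All estimates refer to $k\to\infty$ and are uniform in $\tau$. We have
\begin{equation}\label{curv}
2d-\ell=\pi^2\tau/4+o(1),
\end{equation}
and $|a_i-a_j|\ge2.9d$ whenever $i,j$ have cyclic distance at least $3$. We will often use $Q_iQ_j\le Ce^{-|a_i-a_j|}$.

In this section $X$ is the space of $k$-symmetric pairs in $H^1(\R^2)^2$ that are even in $x_2$, with the usual norm $\|\cdot\|$ of $H^1(\R^2)^2$. Let
$$
I(u,v)=\tfrac12\|(u,v)\|^2-\int_{\R^2}\Big(\tfrac14u_+^4+\tfrac14v_+^4+\tfrac b2u^2v^2\Big).
$$
A nontrivial critical point of $I$ on $X$ solves $-\Delta u+(1+|b|v^2)u=u_+^3$ and the corresponding equation for $v$. So it is a positive solution of \eqref{NLS}.

\medskip

\emph{Step 1: Two integrals.} Let $\gamma=\int Q^3e^{x_1}$. The fundamental solution of $-\Delta+1$ is $K_0/2\pi$, where $K_0(s)\sim\sqrt{\pi/2s}\,e^{-s}$. Dominated convergence in the identity $Q=\frac1{2\pi}K_0*Q^3$ gives
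\begin{equation}\label{gammaA}
\gamma=2\sqrt{2\pi}\,A .
\end{equation}
Again by dominated convergence, and by \eqref{curv},
\begin{equation}\label{attr}
\int Q_0^3Q_2=(\gamma A+o(1))\ell^{-1/2}e^{-\ell}=2\sqrt\pi A^2d^{-1/2}e^{-2d}\big(e^{\pi^2\tau/4}+o(1)\big).
\end{equation}

Next put $r_i=|x-a_i|$ and use elliptic coordinates $\xi>0$, $0<\vartheta<2\pi$. These satisfy $r_0+r_1=d\cosh\xi$, $r_0-r_1=d\cos\vartheta$ and $dx=r_0r_1\,d\xi\,d\vartheta$. The function $\alpha(s)=s\,e^{2s}Q(s)^2$ is bounded and tends to $A^2$. Substituting $\xi=t/\sqrt d$ and using dominated convergence, we get
\begin{equation}\label{rep}
\begin{aligned}
\int Q_0^2Q_1^2&=\int_0^{2\pi}\!\!\int_0^\infty\alpha(r_0)\alpha(r_1)e^{-2d\cosh\xi}\,d\xi\,d\vartheta\\
&=\big(\pi^{3/2}A^4+o(1)\big)d^{-1/2}e^{-2d}.
\end{aligned}
\end{equation}

\medskip

\emph{Step 2: The energy of the ring.} We use $\langle Q_i,Q_j\rangle_{H^1}=\int Q_i^3Q_j$ and expand $I(U_R)$ into $O(k^4)$ integrals $\int Q_iQ_jQ_lQ_m$. Two kinds of terms are $O(e^{-2.9d})$:
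\begin{itemize}
\item those in which two indices have cyclic distance at least $3$;
\item those whose indices have the same parity and can be split into two pairs of distinct indices. Such a term is at most $Ce^{-\ell}e^{-\ell/2}$.
\end{itemize}
The remaining monomials are $Q_j^4$, $Q_j^3Q_{j\pm2}$, $Q_j^2Q_{j+1}^2$ and $Q_{j-1}Q_j^2Q_{j+1}$. In the last one, $Q_{j-1}Q_{j+1}$ is at most $Cd^{-1}e^{-\ell}$ on $B_{d/2}(a_j)$ and at most $Ce^{-\ell}$ elsewhere. So its integral is $O(d^{-1}e^{-2d})$. Collecting terms, with $m_0$ as in \eqref{strict}, we find
$$
\frac{I(U_R)}{2k}=m_0-\int Q_0^3Q_2+\frac{|b|}2\int Q_0^2Q_1^2+O(d^{-1}e^{-2d}).
$$
By \eqref{attr}, \eqref{rep} and the definition of $b_*$ this means
\begin{equation}\label{exp}
\frac{I(U_R)}{2k}=m_0+2\sqrt\pi A^2d^{-1/2}e^{-2d}\Big(\frac b{b_*}-e^{\pi^2\tau/4}+o(1)\Big).
\end{equation}

\medskip

\emph{Step 3: The error.} Inserting $U_R$ into \eqref{NLS} leaves an error that is a sum of $O(k^3)$ terms with bounded coefficients. Each term has the form $Q_iQ_jQ_l$ with indices not all equal. In $W$ we have $Q_j\le Q_0$ for all $j$, and $|x-a_j|\ge d/2$ for $j\ne0$. If $j,l\ne0$, the term is therefore bounded in $W$ by $Q_0Q_jQ_l\le Ce^{-d}Q_l$, and its $L^2(W)$ norm is $O(e^{-1.4d})$. The other terms are $Q_0^2Q_j\le Cd^{-1/2}e^{-|a_j-a_0|}Q_0$ with $j\ne0$, and among them $j=\pm1$ dominates. Hence
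\begin{equation}\label{err}
\|I'(U_R)\|^2\le Ckd^{-1}e^{-2d}.
\end{equation}

\medskip

\emph{Step 4: Reduction.} Let $Z=\partial_RU_R$, let $Y_R$ be the orthogonal complement of $Z$ in $X$, and let $P_R$ be the orthogonal projection onto $Y_R$. We claim that
\begin{equation}\label{inv}
\|P_RI''(U_R)\Phi\|\ge c\|\Phi\|\qquad\text{for }\Phi\in Y_R\text{ and large }k .
\end{equation}
If not, then along a sequence $k\to\infty$ there are $\Phi_k\in Y_R$, $\Psi_k\in X$ and $t_k\in\R$ with
$$
I''(U_R)\Phi_k=\Psi_k+t_kZ,\qquad\|\Phi_k\|_{H^1(W)}=1,\qquad\|\Psi_k\|_{H^1(W)}\to0 .
$$
The sets $W-a_0$ exhaust $\R^2$. Moreover $U_R-(Q_0,0)\to0$ in $L^\infty(W)$ and $Z+(\partial_1Q_0,0)\to0$ in $H^1(W)$. Testing with $Z$ shows that $t_k$ is bounded. Along a subsequence $t_k\to t$, and $\Phi_k(\cdot+a_0)$ converges weakly in $H^1_{\rm loc}$ to some $(\phi,\psi)\in H^1(\R^2)^2$. The function $\phi$ is even in $x_2$ and $H^1$-orthogonal to $\partial_1Q$, and
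$$
(-\Delta+1-3Q^2)\phi=-t(-\Delta+1)\partial_1Q,\qquad(-\Delta+1+|b|Q^2)\psi=0 .
$$
So $\psi=0$, and testing the first equation with $\partial_1Q$ gives $t=0$. The kernel of $-\Delta+1-3Q^2$ is spanned by $\partial_1Q$ and $\partial_2Q$ (see \cite{Kw,We}), hence $\phi=0$. Testing with $\Phi_k$ now yields
$$
1\le o(1)+C\int_W|U_R|^2|\Phi_k|^2\to0 .
$$
This contradiction proves \eqref{inv}.

The operator in \eqref{inv} is self-adjoint on $Y_R$, so it has a uniformly bounded inverse. Since $U_R$ is bounded in $L^\infty$, we also have $\|I''(U_R)\|\le C$, and $I''$ is uniformly Lipschitz continuous on the unit ball around $U_R$. The contraction principle and the implicit function theorem give a $C^1$ map $R\mapsto\Phi_R\in Y_R$ with
$$
P_RI'(U_R+\Phi_R)=0,\qquad\|\Phi_R\|\le C\|I'(U_R)\| .
$$
The function $j(R)=I(U_R+\Phi_R)$ differs from $I(U_R)$ by $O(\|I'(U_R)\|^2)$. By \eqref{err}, the expansion \eqref{exp} therefore holds for $j(R)$ as well.

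\medskip

\emph{Step 5: Conclusion.} Let $R_k$ minimize $j$ over our interval and let $\tau_k$ be the corresponding value of $\tau$. Fix a small $\delta>0$. By \eqref{exp}, $j-2km_0$ is positive for $\tau\le\tau_*-\delta$ and negative at $\tau=\tau_*+\delta$. Because of the factor $e^{-2d}$, its modulus at $\tau_*+\delta$ exceeds its modulus at every $\tau\ge\tau_*+2\delta$ when $k$ is large. Hence $\tau_k\to\tau_*$, and in particular $j'(R_k)=0$.

At $R=R_k$ we have $I'(U_R+\Phi_R)=tZ$ for some $t$. Using the derivative of $\langle Z,\Phi_R\rangle=0$ we get
$$
0=j'(R_k)=t\big(\|Z\|^2-\langle\partial_RZ,\Phi_R\rangle\big).
$$
Here $\|Z\|^2\ge ck$, $\|\partial_RZ\|\le Ck$, and $\Phi_R$ is exponentially small. So $t=0$ and $U_R+\Phi_R$ is the desired solution. Finally $R_k=(1+o(1))kd/\pi$ gives $R_k/k^3\to\tau_*/\pi$. \qed

\section{Proof of Theorem \ref{T3}}

The assumption on $q$ means $\frac{n-1}{n-3}<p<\frac{n+2}{n-2}$; in particular $p<3$. Let $r_\Omega=\sup_\Omega r$. For $k\ge\max\{2,r_\Omega\}$ put
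$$
\lambda=r_\Omega^2/k^2\le1,\qquad\Omega_k=\lambda^{-1/2}\Omega .
$$
Then $\omega\ge1$ in $\Omega_k$. Let $X$ be the space of $k$-symmetric pairs in $H_0^1(\Omega_k)^2$, extended by zero. We write
$$
\langle f,g\rangle=\int_W(\nabla f\cdot\nabla g+\lambda f\cdot g),\qquad\|f\|^2=\langle f,f\rangle,
$$
and for invariant functions
$$
|f|_s=\Big(\int_{W\cap\Omega_k}\omega|f|^s\Big)^{1/s},\qquad[f]=\|f\|_\infty+|f|_p .
$$
Until the final rescaling, constants $c,C$ depend only on $n,q,H,G$.

Without a mass term of fixed size, the truncation from Section 2 is not available. We replace it by a constraint on $[w]$, which will turn out to be inactive. This requires two estimates.

\begin{lem}\label{L2}
Every nonnegative $U\in X$ satisfies $\int_WE\le C\|U\|^{p+1}$.
\end{lem}

\begin{proof}
For $x\in\Omega_k$ with $r(x)>0$ let $h=1/\omega(x)\le1$ and $B=B_h(x)$. On $Z_h(x)$ we have $\frac12r(x)\le r\le\frac32r(x)$. We use Hardy's inequality in the $n-2\ge3$ variables $x_3,\dots,x_n$, and then \eqref{count} for the function $|\nabla w|^2\,1_{\{r\ge r(x)/2\}}$. This gives
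$$
\int_B(|\nabla w|^2+h^{-2}w^2)\le C\int_{Z_h(x)}|\nabla w|^2\le C\|U\|^2 .
$$
Since $h\le1$ and $p$ is subcritical, the scaled Sobolev inequality yields
$$
\|f\|_{L^{p+1}(B)}^2\le C\int_B(|\nabla f|^2+h^{-2}f^2).
$$
We apply it to $w$ and to $z$. By H\"older's inequality,
$$
\int_BE\le C\|U\|^{p-1}\int_B(|\nabla z|^2+\omega^2z^2).
$$
By Besicovitch's theorem, countably many such balls cover $\Omega_k\cap\{r>0\}$ with bounded overlap. We sum over them, divide by $2k$ and use \eqref{Wirt}.
\end{proof}

\begin{lem}\label{L3}
Let $f\ge0$ be bounded, invariant and zero outside $\Omega_k$. Then its Newtonian potential $Nf$ satisfies $[Nf]\le C(\|f\|_\infty+|f|_1)$.
\end{lem}

\begin{proof}
We have $Nf(x)=C\int_0^\infty\rho^{1-n}\int_{B_\rho(x)}f\,d\rho$. By \eqref{count} the inner integral is at most $C\min\{\rho^n\|f\|_\infty,(1+\rho)|f|_1\}$. This gives the bound for $\|Nf\|_\infty$.

Split $N=N_0+N_1$ according to $|x-y|<1$ and $|x-y|\ge1$. The elementary estimate $\int_{B_\rho(y)}\omega\le C\rho^n\omega(y)$ implies
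$$
\int_{B_1(y)}|x-y|^{2-n}\omega(x)\,dx\le C\omega(y).
$$
So $|N_0f|_1\le C|f|_1$, and interpolation with the $L^\infty$ bound controls $|N_0f|_p$.

Next let $\bar x=(r,x_3,\dots,x_n)\in\R^{n-1}$. We have $N_1f(x)=\int_WK(x,y)f(y)\,dy$, where $K(x,y)$ is the sum of the truncated kernel over the orbit of $y$. The ball $B_\rho(x)$ contains no point of this orbit if $\rho\le|\bar x-\bar y|$. For $\rho\ge1$ and $y\in\Omega_k$ it contains at most $3\rho\,\omega(y)$ such points. Hence
$$
K(x,y)\le C\omega(y)\int_{\max\{1,|\bar x-\bar y|\}}^\infty\rho^{2-n}\,d\rho\le C\omega(y)(1+|\bar x-\bar y|)^{3-n}.
$$
Now $\omega\,dx=k\,d\theta\,d\bar x$, and $\theta$ runs through an interval of length $\pi/k$. Since $(n-3)p>n-1$ we obtain $|K(\cdot,y)|_p\le C\omega(y)$. Minkowski's inequality gives $|N_1f|_p\le C|f|_1$.
\end{proof}

\emph{Step 1: Constrained minimization.} For $M\ge1$ we minimize
$$
I(U)=\tfrac14\|U\|^4-\int_WF(U)\quad\text{on}\quad\mathcal K=\{U\in X:\ u,v\ge0,\ [u+v]\le M\}.
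$$
The set $\mathcal K$ is convex and closed, and its elements are uniformly bounded. So a minimizer $U$ exists by the direct method.

For large $k$ there is a unit ball in $\Omega_k$ whose centre $y$ satisfies $r(y)\ge k/2$. The points of the orbit of $y$ have mutual distances at least $1$. Around each of them we place a copy of a fixed nonnegative radial bump supported in $B_{1/4}$, alternately in the two components. If the height of the bump is small, then $p+1<4$ shows that the resulting pair lies in $\mathcal K$ and satisfies $I\le-2a$, with $a>0$ independent of $k,M,\eps$.

On $\mathcal K$ we have $\int_WG\le CM^{p+1}$. From now on we assume $\eps M^{p+1}\le\eps_1$, where $\eps_1\in(0,1]$ is so small that $\eps\int_WG\le a$ on $\mathcal K$. By $(A2)$ and Lemma \ref{L2},
$$
\tfrac14\|U\|^4+a\le\int_WH(U)\le C\|U\|^{p+1}.
$$
Consequently, with constants independent of $M$,
\begin{equation}\label{Lam}
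c\le\Lambda:=\|U\|^2\le C,\qquad c\le\int_WE\le C .
\end{equation}

\medskip

\emph{Step 2: Two differential inequalities.} Let $\phi\in H_0^1(\Omega_k)$ be bounded, nonnegative and invariant, and let $s>0$. The pair $U_s=((u-s\phi)_+,(v-s\phi)_+)$ lies in $\mathcal K$, and
$$
\|U_s\|^2\le\|U\|^2-2s\langle w,\phi\rangle+O(s^2).
$$
Since $F_u(0,v)=F_v(u,0)=0$, the quotients $(F(U_s)-F(U))/s$ converge boundedly to $-(F_u+F_v)\phi$ as $s\to0$. So minimality gives $\Lambda\langle w,\phi\rangle\le\int_W(F_u+F_v)\phi$. By \eqref{Lam} and $(A2)$,
\begin{equation}\label{subw}
\int_W\nabla w\cdot\nabla\phi\le C\int_W(w^{p-2}z^2+\eps w^p)\phi .
\end{equation}

Next we keep $w$ and replace $z$ by $z_s=\operatorname{sign}(z)(|z|-s\phi)_+$. The new pair again lies in $\mathcal K$, and $\|z_s\|\le\||z|-s\phi\|$. By $(A2)$ the value of $F$ changes by at most $Cs\phi(w^{p-1}|z|+\eps w^p)$. In the same way as before we get
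\begin{equation}\label{subz}
\int_W\nabla|z|\cdot\nabla\phi\le C\int_W(w^{p-1}|z|+\eps w^p)\phi .
\end{equation}

\medskip

\emph{Step 3: The bound $c\le S:=\|w\|_\infty\le C$.} The lower bound follows from \eqref{Wirt} and \eqref{Lam}, since $c\le\int_WE\le S^{p-1}\int_Wz^2\le CS^{p-1}$.

For the upper bound let $f=2C(E/S+\eps w^p)$ with $C$ from \eqref{subw}, and test \eqref{subw} with $\phi=(w-S/2-Nf)_+$. Where $\phi>0$ we have $w>S/2$, so there the density on the right hand side of \eqref{subw} is at most $f=-\Delta Nf$. It follows that $\int_W|\nabla\phi|^2\le0$, that is, $w\le S/2+Nf$. Lemma \ref{L3} gives $N(\eps w^p)\le C\eps M^p\le C$. By Lemma \ref{L1} and \eqref{Lam},
$$
S^2/2\le C\|NE\|_\infty+CS\le S^2/4+C+CS .
$$
Hence $S\le C$.

\medskip

\emph{Step 4: The constraint is inactive.} The same comparison argument gives $w\le CN(w^{p-2}z^2+\eps w^p)$. By Lemma \ref{L3}, Step 3 and $\eps M^p\le1$,
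\begin{equation}\label{close}
[w]\le C\big(1+|w^{p-2}z^2|_1\big).
\end{equation}
If $p\ge2$, then $w^{p-2}z^2\le Cz^2$, and $[w]\le C$ follows from \eqref{Wirt}.

Let $p<2$, so that $w^{p-2}z^2\le|z|^p$. For $\sigma>0$ we test \eqref{subz} with
$$
\phi=(|z|+\sigma)^{p-1}-\sigma^{p-1}\le|z|^{p-1}.
$$
The left hand side equals $\frac{4(p-1)}{p^2}\int_W|\nabla\psi_\sigma|^2$, where
$$
\psi_\sigma=\operatorname{sign}(z)\big((|z|+\sigma)^{p/2}-\sigma^{p/2}\big).
$$
As $\psi_\sigma\circ\Rot=-\psi_\sigma$, we may apply \eqref{Wirt} to $\psi_\sigma$. Letting $\sigma\to0$ we get
$$
\int_W\omega^2|z|^p\le C\int_Ww^{p-1}|z|^p+C\eps M^p .
$$
For a small fixed $\delta>0$, the part of the integral on the right over $\{w\le\delta\}$ is absorbed by the left hand side. On $\{w>\delta\}$ Step 3 gives $w^{p-1}|z|^p\le Cw^{p/2}|z|$. By the Cauchy--Schwarz inequality and \eqref{Wirt}, this part is at most $CM^{p/2}$. So \eqref{close} yields $[w]\le C(1+M^{p/2})$, where $p/2<1$.

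In both cases we can fix $M$, depending only on $n,q,H,G$, such that $[w]<M$. We set $\eps_0=\eps_1M^{-p-1}$.

\medskip

\emph{Step 5: Conclusion.} Extend $F$ evenly in each variable. By $(A1)$ the extension is $C^1$. Let $\Phi=(\phi_1,\phi_2)\in X$ be smooth with compact support in $\Omega_k$. Since $[w]<M$, the pair $(|u+s\phi_1|,|v+s\phi_2|)$ lies in $\mathcal K$ for small $|s|$, and $I$ takes the same value there as at $U+s\Phi$. Hence $I'(U)\Phi=0$. By symmetrizing arbitrary test functions we obtain
$$
\Lambda(-\Delta U+\lambda U)=\nabla F(U)\quad\text{in }\Omega_k .
$$
As $U$ is bounded and $\nabla F$ is H\"older continuous, $U$ is a classical solution. Thus
$$
U_k(x)=(\Lambda\lambda)^{-1/(p-1)}U(x/\sqrt\lambda)
$$
solves \eqref{Dir}. By \eqref{Lam} and Step 3, $\|U_k\|_\infty$ is comparable to $k^{2/(p-1)}=k^{1/(q-1)}$. Finally $\int_{\Omega_k}w^p\le2kM^p$ gives
$$
\int_\Omega|U_k|^p\le Ck^{\frac{2p}{p-1}-n+1},
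$$
and the exponent is negative because $(n-3)p>n-1$. \qed

\section{Proof of Corollary \ref{C1}}

Take $H=\frac1{2q}(u^q-v^q)^2$, $G=\frac1qu^qv^q$ and $\eps=1+b$. Then \eqref{Dir} is the Dirichlet problem for \eqref{NLS}. Assumption $(A1)$ holds because $q>1$, and $(A2)$ was checked in Section 2. So Theorem \ref{T3} applies, and $v_k=u_k\circ\Rot$ shows that both components have the same supremum. \qed

\medskip

We also verify Remark \ref{R1}(ii). The functions $H,G$ given there satisfy $(A1)$. They satisfy $(A2)$ because $H=w^2z^2\big(\frac12(w^2+z^2)\big)^{q-2}$. Moreover $|F_u|\le Cw^{p-1}u$ and $|F_v|\le Cw^{p-1}v$. So the strong maximum principle applies to each component.

\section{Appendix}

We prove $b_*\ge-4/\pi^2$, which shows that Theorem \ref{T2} covers more than half of the interval $(-1,0)$. Let $n=q=2$ and $\mu=\int Q^2$. The Pohozaev identities give $\int|\nabla Q|^2=\mu$ and $\int Q^4=2\mu$. The isoperimetric inequality $\|f\|_2\le\frac1{2\sqrt\pi}\|\nabla f\|_1$ for $f=Q^2$ yields $\sqrt{2\mu}\le\mu/\sqrt\pi$, so $\mu\ge2\pi$.

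The square of the $L^2$ norm of $K_0/2\pi$ is $1/4\pi$. Young's inequality in $Q=\frac1{2\pi}K_0*Q^3$ therefore gives $(\int Q^3)^2\ge4\pi\mu$. Since $\gamma=\int Q^3\cosh x_1\ge\int Q^3$, we obtain from \eqref{gammaA}
$$
8\pi A^2=\gamma^2\ge4\pi\mu\ge8\pi^2 .
$$
Thus $A^2\ge\pi$ and $b_*\ge-4/\pi^2$.

\end{document}
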